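\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\newcommand{\dem}[2]{\mathcal{H}^{#1}_{#2}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}

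\title[Representation-finite extended module categories]{Classification of representation-finite\\ extended module categories via root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 7$, we determine all finite-dimensional algebras over an algebraically closed field whose $d$-extended module category has finitely many indecomposable objects. Apart from the algebras of derived type $E_6$, $E_7$ or $E_8$, the connected ones are glued from pieces of four explicit shapes. Such a gluing occurs exactly when it has no band of width at most $d$. In particular, finiteness of the $7$-extended module category forces the whole derived category to be tame. The constant $7$ is optimal.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Finiteness conditions behave very differently for module categories and for derived categories. Representation-finite algebras are understood through covering theory \cite{BoG82,BGRS85}, but they are too numerous to be listed, and their derived categories are often wild. For derived categories there is a short list:

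\begin{fact}[\cite{Vos01}]\label{fact:vossieck}
A connected basic finite-dimensional algebra over an algebraically closed field is derived discrete if and only if it is one of the following:
\begin{enumerate}
\item An algebra derived equivalent to the path algebra of a Dynkin quiver.
\item A gentle algebra with exactly one cycle which does not satisfy the clock condition.
\end{enumerate}
\end{fact}

Extended module categories lie between these two settings. For a finite-dimensional algebra $\Lambda$ and $d\geq1$, the \emph{$d$-extended module category} $\dem{d}{\Lambda}$ consists of the objects of $\Db(\md\Lambda)$ with cohomology in degrees $[-d+1,0]$. It carries a $\tau$-tilting theory and an Auslander--Reiten theory \cite{Gup24,Zho24,MP26}. We call $\Lambda$ \emph{$d$-finite} if $\dem{d}{\Lambda}$ has finitely many indecomposable objects up to isomorphism. The $1$-finite algebras are the representation-finite ones, and the algebras that are $d$-finite for every $d$ are those of Fact~\ref{fact:vossieck}.

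N.~Mochizuki \cite{Moc26} established an Auslander correspondence for $d$-finite algebras, and more generally for DG-algebras. This raises the question of which algebras are $d$-finite for a given $d$. E.~S.~Rundsveen \cite{Run26} answered it for Nakayama algebras with homogeneous relations, and self-injective algebras are studied in \cite{ESC26}. In another direction, Fact~\ref{fact:vossieck} has been extended to graded algebras \cite{FX26}.

In this paper, we answer the question for all finite-dimensional algebras and all $d\geq7$. The answer uses the following class of algebras.

\begin{definition}[$=$Definitions~\ref{dfn:patch} and~\ref{dfn:patchwork}]
A \emph{patch} is a linearly oriented path algebra of type $A$ or a member of one of three explicit families of algebras of derived type $D$. A \emph{patchwork algebra} is obtained from a product of patches by identifying some pairs of their \emph{free} vertices.
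\end{definition}

A \emph{band} of a patchwork algebra is a graded closed walk through its patches, and its \emph{width} is the difference between its largest and smallest degree (Definition~\ref{dfn:band}). Our main result is as follows:

\begin{theorem}[$=$Theorem~\ref{thm:main}]
Let $\Lambda$ be a connected basic finite-dimensional algebra over an algebraically closed field, and let $d\geq7$. Then $\Lambda$ is $d$-finite if and only if it is one of the following:
\begin{enumerate}
\item An algebra derived equivalent to a path algebra of type $E_6$, $E_7$ or $E_8$.
\item A patchwork algebra without bands of width at most $d$.
\end{enumerate}
\end{theorem}

Thus a fixed range of seven cohomological degrees, independent of the size and the global dimension of the algebra, constrains the entire derived category:

\begin{cor}[$=$Corollary~\ref{cor:tame}]
Every $7$-finite algebra is derived tame.
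\end{cor}

Both statements fail when $7$ is replaced by a smaller number (Example~\ref{ex:sharp}). We do not give a classification for $2\leq d\leq6$, and we do not treat DG-algebras with cohomology in negative degrees.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Hypothesis & Algebras & Derived category\\ \hline
$d$-finite for a given $d\leq6$ & no list is given here & can be wild\\ \hline
$d$-finite for a given $d\geq7$ & Theorem~\ref{thm:main} & tame\\ \hline
$d$-finite for all $d$ & Fact~\ref{fact:vossieck} & discrete\\ \hline
\end{tabular}
\medskip
\caption{Comparison with Vossieck's classification.}
\end{table}

The proof has three steps. First, we show that any nine indecomposable projective modules over the universal cover of a $7$-finite algebra span a positive definite root lattice. Second, since an irreducible root lattice of rank nine has type $A$ or $D$, the theory of generalized line graphs \cite{CGSS76,CDS81,RSV81} cuts the cover into patches. Third, we describe complexes over a patchwork algebra by a bundle of semichains, adapting the method of Burban and Drozd \cite{BuD04}.

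The use of Euler forms to determine derived representation type goes back to \cite{AS90,BP99,Bru01,Gei02}. There, positivity or non-negativity of the whole form is compared with a property of the whole derived category. Our hypothesis concerns only a bounded range of degrees, and we put no condition on the quiver.

\section{\texorpdfstring{$d$-finite algebras and patchwork algebras}{d-finite algebras and patchwork algebras}}

We work over an algebraically closed field $k$. An \emph{algebra} is a basic finite-dimensional $k$-algebra. We regard it as a locally bounded category whose objects form a complete set of primitive orthogonal idempotents. For standard facts on derived categories of path algebras, see \cite{Hap88}.

\subsection{\texorpdfstring{The notion of $d$-families}{The notion of d-families}}

\begin{notation}
Let $C$ be a locally bounded category. Modules are contravariant functors, $P_x:=C(-,x)$, and $S_x$ is the top of $P_x$. Thus $\Hom(P_x,P_y)=C(x,y)$.

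A \emph{complex} over $C$ always means a bounded complex of finitely generated projective modules with radical differential. Every object of $\per C$ is represented by such a complex, uniquely up to isomorphism of complexes. The multiplicity space of $P_x$ in degree $i$ of a complex $X$ is
\begin{equation}\label{eq:mult}
T^i_xX:=(X^i/\rad X^i)(x)\cong D\Hom(X,S_x[-i]),
\end{equation}
where $D$ is the $k$-dual and $\Hom$ is taken in the derived category.
\end{notation}

\begin{fact}[{\cite{Gup24}, \cite[Theorem~2.5]{MP26}}]\label{fact:presentation}
For an algebra $\Lambda$, truncation induces an equivalence
\[
\mathrm{K}^{[-d,0]}(\proj\Lambda)/\add\Lambda[d]\xrightarrow{\ \sim\ }\dem{d}{\Lambda}.
\]
\end{fact}

Hence $\Lambda$ is $d$-finite if and only if it has finitely many indecomposable complexes in degrees $[-d,0]$. In that case $\Lambda$ is representation-finite, and $e\Lambda e$ is $d$-finite for every idempotent $e$.

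We call $\Lambda$ \emph{derived tame} if, for every choice of terms, all but finitely many isomorphism classes of indecomposable complexes with these terms lie in finitely many one-parameter families. See \cite{BD03,Bau07} for equivalent formulations.

\begin{definition}
A \emph{$d$-family} over $C$ is an infinite set of pairwise non-isomorphic indecomposable complexes in degrees $[-d,0]$ which all have the same terms.
\end{definition}

A $d$-family over a full subcategory of $C$ gives a $d$-family over $C$.

\begin{lemma}\label{lem:pushdown}
Let a group $G$ act on $C$, freely on objects and with finitely many orbits. If $C$ has a $d$-family, then the orbit algebra $C/G$ is not $d$-finite.
\end{lemma}
\begin{proof}
The pull-up of the push-down of a complex $X$ is $\bigoplus_{g\in G}gX$. If two members $X,Y$ of the family have isomorphic push-downs, then $Y\cong gX$ for some $g$ by the Krull--Schmidt--Azumaya theorem. This $g$ preserves the finite set of objects occurring in the terms of the family, so there are finitely many possibilities for it. The push-downs therefore form infinitely many isomorphism classes with the same terms. This is impossible over a $d$-finite algebra.
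\end{proof}

\subsection{The notion of thin categories}

\begin{definition}\label{dfn:thin}
For objects of $C$, write $x\to y$ if $x\neq y$ and $C(x,y)\neq0$. We call this an \emph{arrow}, although it need not be an arrow of the ordinary quiver. The category $C$ is \emph{thin} if the following hold:
\begin{itemize}
\item[(T1)] All morphism spaces have dimension at most one, and there is no oriented cycle of arrows.
\item[(T2)] If $x\to y\to z$ and $x\to z$, then the composition $C(y,z)\otimes C(x,y)\to C(x,z)$ is non-zero.
\item[(T3)] If $x\to y\to z\to w$ and $x\to w$, then $x\to z$ and $y\to w$.
\end{itemize}
In this case, $\Delta_C$ denotes the graph on the objects of $C$ with one edge for each arrow.
\end{definition}

A graph is \emph{chordal} if it has no induced cycle of length at least four. We call a finite set of vertices \emph{definite} if $2I+A$ is positive definite, where $A$ is the adjacency matrix of the induced subgraph. For a thin algebra $B$, the matrix $2I+A$ of $\Delta_B$ is the Gram matrix of the symmetrized Euler form $(-,-)$ on $K_0(\per B)$ in the basis $[P_x]$.

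The next lemma uses the one-point extension method of \cite{AS90,BP99}.

\begin{lemma}\label{lem:tree}
Let $B$ be a connected thin algebra such that $\Delta_B$ is chordal and every proper subset of its vertices is definite. Then $B$ is derived equivalent to the path algebra of a tree.
\end{lemma}
\begin{proof}
We use induction on the number of objects. Choose an object $z$ at which no arrow starts, and let $B_1,\dots,B_t$ be the connected components of $B\setminus\{z\}$. Then $B$ is the one-point extension of $\prod_i B_i$ by $\rad P_z=\bigoplus_i R_i$. The support of $R_i$ is the non-empty set $N_i$ of neighbours of $z$ in $B_i$.

The graph induced on $N_i$ is connected. Otherwise a shortest path in $\Delta_{B_i}$ between two different components of $N_i$ would form, together with $z$, an induced cycle of length at least four. By (T1) and (T2), the module $R_i$ is therefore indecomposable.

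By induction, $B_i$ is derived equivalent to a tree algebra $kQ_i$, and $Q_i$ is Dynkin because the Euler form is positive definite. Every indecomposable object of $\Db(\md kQ_i)$ lies in the $\tau$-orbit of an indecomposable projective module. So we may assume that the equivalence sends $R_i$ to an indecomposable projective module $R_i'$.

By \cite{BL03}, a derived equivalence which sends one module to another induces a derived equivalence of the corresponding one-point extensions. The one-point extension of $\prod_ikQ_i$ by $\bigoplus_iR_i'$ is the path algebra of a tree.
\end{proof}

\begin{proposition}\label{prop:critical}
Let $C$ be a thin category with chordal graph and without $d$-families. Then every set of at most $d+2$ objects of $C$ is definite.
\end{proposition}
\begin{proof}
Let $B$ be the full subcategory on a minimal set which is not definite, and let $m$ be its number of objects. It is connected. We show that $B$ has an $(m-2)$-family.

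First we determine the form $q(v):=(v,v)/2$ by Ovsienko's argument (see \cite[1.0]{Rin84}). Choose an integer vector $v\neq0$ with $q(v)\leq0$ and with $|v|:=\sum_x|v_x|$ minimal. All $v_x$ are non-zero by the minimality of $B$. Also $|v|\geq3$, since the off-diagonal entries of the Gram matrix are $0$ or $1$. Let $\varepsilon_x$ be the sign of $v_x$. From $q(v-\varepsilon_x[P_x])\geq1$ we get
\[
\varepsilon_x(v,[P_x])\leq q(v).
\]
Multiplying by $|v_x|$ and summing gives $2q(v)\leq|v|\,q(v)$. Hence $q(v)=0$, and all these inequalities are equalities. Thus $v$ lies in the radical, and $q$ is positive semidefinite of corank one. By Lemma~\ref{lem:tree}, $B$ is derived equivalent to $kQ$ for a Euclidean tree $Q$.

Let $X_\lambda$ be the complexes over $B$ corresponding to the homogeneous simple regular $kQ$-modules. Each $S_x$ has no self-extensions, by (T1). So it corresponds to a shift of a module which is preprojective, preinjective, or in a non-homogeneous tube. In each case, $\Hom(X_\lambda,S_x[j])$ is non-zero for at most one $j$, and its dimension does not depend on $\lambda$. By \eqref{eq:mult}, the $X_\lambda$ have the same terms, and each $P_x$ occurs in at most one degree.

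Consequently $X_\lambda$ has at most $m$ non-zero terms, and they are consecutive because $X_\lambda$ is indecomposable. Suppose that there are exactly $m$. Then each term is a power of a single $P_x$. By (T1), the differentials amount to a representation of a linear quiver of type $A_m$ with a fixed dimension vector. This allows only finitely many isomorphism classes, a contradiction. Hence there are at most $m-1$ non-zero terms, and a common shift of the $X_\lambda$ is an $(m-2)$-family.
\end{proof}

\subsection{The notion of patchwork algebras}

\begin{definition}\label{dfn:patch}
Consider one of the following systems of chains. The symbols $U,V,W,U_i,V_i$ denote pairwise disjoint finite linearly ordered sets, which may be empty unless stated otherwise.
\begin{itemize}
\item[(A)] One chain $W\neq\varnothing$.
\item[(D1)] Two chains $U<p<V$ and $U<p'<V$, where $U\cup V\neq\varnothing$.
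\item[(D2)] Two chains $p<W$ and $W<p'$, where $W\neq\varnothing$.
\item[(D3)] Three chains
\[
L_1\colon\ U_1<a<b<V_1,\qquad L_2\colon\ U_2<b<c<V_2,\qquad L_3\colon\ a<W<c.
\]
\end{itemize}
The associated \emph{patch} $H$ has the elements of the chains as objects. We put $H(x,y)=k$ if $x\leq y$ in one of the chains, and $H(x,y)=0$ otherwise. Composition is multiplication in $k$ whenever the three spaces involved are non-zero. The objects $p,p',a,b,c$ are \emph{special}, and all other objects are \emph{free}.
\end{definition}

In each case there is no oriented cycle of arrows. Moreover, if $x\to y\to z\to w$ and $x\to w$, then the four objects lie in one chain. So composition is associative and $H$ is thin. The graph $\Delta_H$ is chordal: deleting $p$ in (D1) and (D2), or the free objects in (D3), leaves a complete graph, and each deleted vertex has a complete neighbourhood.

\begin{lemma}\label{lem:roots}
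A patch of type (D1), (D2) or (D3) with $n$ objects is derived equivalent to a path algebra of type $D_n$, where $D_3=A_3$.
\end{lemma}
\begin{proof}
Take an orthonormal basis consisting of a vector $e_x$ for each free object $x$, together with $e_0,e_*$ in types (D1) and (D2), or $e_1,e_2,e_3$ in type (D3). Assign vectors to the objects as follows:
\begin{equation}\label{eq:roots}
\begin{aligned}
&\text{(D1), (D2):}&& x\mapsto e_0+e_x,\quad p\mapsto e_0+e_*,\quad p'\mapsto e_0-e_*;\\
&\text{(D3):}&& x\mapsto e_j+e_x\ (x\in L_j),\quad a\mapsto e_1+e_3,\quad b\mapsto e_1+e_2,\quad c\mapsto e_2+e_3.
\end{aligned}
\end{equation}
These vectors form a basis of the root lattice $D_n$, and their Gram matrix is $2I+A$. The assertion follows from Lemma~\ref{lem:tree}.
\end{proof}

\begin{definition}\label{dfn:patchwork}
Let $H$ be a finite product of patches. Choose pairwise disjoint two-element sets $\{x,\bar x\}$ of free objects, and call their elements \emph{glued}. The objects $x$ and $\bar x$ may lie in the same patch. The associated \emph{patchwork algebra} is the subalgebra of $H$ spanned by $\rad H$, the idempotents $1_x+1_{\bar x}$ of the glued pairs, and the idempotents $1_y$ of the remaining objects.
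\end{definition}

If only patches of type (A) are used, this is a well-known description of the gentle algebras.

\begin{definition}\label{dfn:band}
Let $x,y$ be free objects of one patch. A \emph{passage from $(x,i)$ to $(y,j)$} is a list of objects of that patch with integer degrees, in which $x$ has degree $i$ and $y$ has degree $j$, of one of the following two kinds.
\begin{itemize}
\item[(P1)] We have $x\neq y$, the list is an induced path from $x$ to $y$ in the graph of the patch, and every arrow on it raises the degree by one.
\item[(P2)] The patch is not of type (A), and $x,y$ lie in a common chain, where $x=y$ is allowed. The list consists of $x$, $y$ and all special objects. Up to a common shift, the degrees are given by the following table.
\end{itemize}
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ccc}
 & -1 & 0 & 1\\ \hline
\text{(D1)} & U & p,\,p' & V\\
\text{(D2)} & p & W & p'\\
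\text{(D3)},\ x,y\in L_1 & U_1 & a,\,b & c,\,V_1\\
\text{(D3)},\ x,y\in L_2 & a,\,U_2 & b,\,c & V_2\\
\text{(D3)},\ x,y\in L_3 & a & b,\,W & c
\end{array}
\]
A \emph{band} of a patchwork algebra is a non-empty cyclic sequence of passages between glued objects such that a passage ending at $(y,j)$ is followed by a passage starting at $(\bar y,j)$. Its \emph{width} is the difference between the largest and the smallest degree occurring in its passages.
\end{definition}

\begin{remark}
Form a directed graph on the pairs $(x,i)$ with $x$ glued and $-d\leq i\leq0$. Draw an edge from $(x,i)$ to $(\bar y,j)$ for every passage from $(x,i)$ to $(y,j)$ with all degrees in $[-d,0]$. A band of width at most $d$ exists if and only if this finite graph has an oriented cycle.
\end{remark}

\section{\texorpdfstring{Classification of $d$-finite algebras}{Classification of d-finite algebras}}

\subsection{\texorpdfstring{From $7$-finite algebras to patchwork algebras}{From 7-finite algebras to patchwork algebras}}

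In this subsection, $\Lambda$ is a connected $7$-finite algebra. Our aim is the following theorem.

\begin{theorem}\label{thm:structure}
The algebra $\Lambda$ is derived equivalent to a path algebra of type $E_6$, $E_7$ or $E_8$, or it is isomorphic to a patchwork algebra.
\end{theorem}

\subsubsection{The universal cover}

We need the following results from covering theory.

\begin{fact}\label{fact:cover}
Let $B$ be a connected representation-finite algebra.
\begin{enumerate}
\item \cite[\S9]{BGRS85} If $B$ is not standard, then it contains a penny-farthing. In particular, $(\rad eBe)^2\neq0$ for some primitive idempotent $e$.
\item \cite{BoG82,BrG83,MVP83} If $B$ is standard, then $B\cong C/G$, where $C$ is a connected, simply connected, locally representation-finite category and $G$ is a free group acting freely on its objects. There is no cycle of non-zero non-isomorphisms between indecomposable finite-dimensional $C$-modules, and $C$ has no connected Galois covering with non-trivial group.
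\end{enumerate}
\end{fact}

\begin{lemma}
The algebra $\Lambda$ is standard.
\end{lemma}
\begin{proof}
Let $e$ be a primitive idempotent. The local algebra $e\Lambda e$ is $7$-finite, hence representation-finite, hence isomorphic to $k[t]/(t^l)$ for some $l$. By Fact~\ref{fact:cover}(1), it suffices to exclude $l\geq3$.

The algebra $k[t]/(t^l)$ is the orbit algebra of the thin category with object set $\Z$ in which $i\to j$ if and only if $0<j-i<l$. Its graph is chordal. For $l\geq3$, consider the nine objects $x_i=\lfloor il/3\rfloor$ with $0\leq i\leq8$. They are distinct, and $x_{i+3}-x_i=l$. So $x_i$ and $x_j$ are adjacent exactly when $0<|i-j|\leq2$. The matrix $2I+A$ of this graph annihilates the vector
\[
(1,-1,-1,2,0,-2,1,1,-1).
\]
By Proposition~\ref{prop:critical} and Lemma~\ref{lem:pushdown}, $k[t]/(t^l)$ is not $7$-finite.
\end{proof}

We write $\Lambda=C/G$ as in Fact~\ref{fact:cover}(2). By Lemma~\ref{lem:pushdown}, $C$ has no $7$-family.

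\begin{lemma}
The category $C$ is thin.
\end{lemma}
\begin{proof}
For a finite full subcategory $B$ of $C$, induction $\md B\to\md C$ is fully faithful. So every indecomposable $B$-module is directing. Applied to projective modules, this gives $C(x,x)=k$ and excludes oriented cycles of arrows. A Kronecker algebra with at least two arrows has non-directing indecomposable modules, so (T1) holds.

If (T2) fails for $x,y,z$, the full subcategory on them is a triangle with one zero relation. The string module running through $y,x,z,y$ has $S_y$ in both its top and its socle. It has a non-zero nilpotent endomorphism, a contradiction.

Finally, the support of a directing module is convex \cite[Proposition~IX.1.3]{ASS06}. In the situation of (T3), apply this over the full subcategory on $x,y,z,w$ to the projective module at $w$ and the injective module at $x$. We obtain $y\to w$ and $x\to z$.
\end{proof}

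Put $\Delta:=\Delta_C$. This graph is connected and locally finite.

\begin{lemma}\label{lem:link}
The neighbours of any vertex $o$ of $\Delta$ induce a chordal graph.
\end{lemma}
\begin{proof}
Suppose that $Z$ is an induced cycle of length at least four among the neighbours of $o$. Put
\[
Z^-:=\{u\in Z\mid u\to o\},\qquad Z^+:=\{v\in Z\mid o\to v\}.
\]
By (T1), there is no arrow from $Z^+$ to $Z^-$. For $u\in Z^-$, put $h(u)=-3$ if there is an arrow from $u$ to a vertex of $Z^-$, and $h(u)=-2$ otherwise. For $v\in Z^+$, put $h(v)=0$ if there is an arrow from a vertex of $Z^+$ to $v$, and $h(v)=-1$ otherwise.

We claim that every arrow of $Z$ raises $h$ by one. A path $u\to u'\to u''$ in $Z^-$ would give a chord $u\to u''$, by (T3) applied to $u\to u'\to u''\to o$. This proves the claim for arrows inside $Z^-$, and the case of $Z^+$ is dual. Now let $u\to v$ with $u\in Z^-$ and $v\in Z^+$. An arrow $u\to u'$ in $Z^-$ would give a chord $u'\to v$, by (T3) applied to $u\to u'\to o\to v$. Hence $h(u)=-2$, and dually $h(v)=-1$.

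Place $P_z$ in degree $h(z)$ for each $z\in Z$. Choose a non-zero morphism for each arrow of $Z$, and multiply one of them by $\lambda\in k^\times$. Since $Z$ has no chord, this defines a complex $X_\lambda$. Different objects of the same degree are not adjacent. So the chain maps $X_\lambda\to X_\mu$ are the morphisms between the corresponding representations of the quiver $Z$ with dimension vector $(1,\dots,1)$. Thus the $X_\lambda$ form a $3$-family, a contradiction.
\end{proof}

The next argument is an elementary case of the local-to-global principle of \cite{JS06}.

\begin{proposition}\label{prop:chordal}
The graph $\Delta$ is chordal, and every set of at most nine of its vertices is definite.
\end{proposition}
\begin{proof}
We regard cycles as sums of edges with coefficients in $\Z/2\Z$. Every cycle of $\Delta$ is a sum of triangles. Otherwise there is a $\Z/2\Z$-valued function on the edges whose sum vanishes on all triangles but not on some cycle. Such a function is a $\Z/2\Z$-grading of $C$ whose associated double covering is connected. This contradicts Fact~\ref{fact:cover}(2).

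Suppose that $Z$ is an induced cycle of length at least four. Choose a minimal finite set $\Sigma$ of vertices such that $Z$ is a sum of triangles in $\Sigma$. Since the vertices of $Z$ span no triangle, there is a vertex $o\in\Sigma\setminus Z$. In the given expression for $Z$, the triangles containing $o$ add up to a sum of cycles with no edge at $o$. This sum is supported on the neighbours of $o$ in $\Sigma$. They induce a chordal graph by Lemma~\ref{lem:link}, and in a chordal graph every cycle is a sum of triangles. So $o$ can be removed from $\Sigma$, a contradiction.

The second assertion now follows from Proposition~\ref{prop:critical}.
\end{proof}

\subsubsection{Cutting the cover into patches}

Let $R$ be a finite simple graph with finitely many symbols, called \emph{petals}, attached to its vertices. Take orthonormal vectors $e_u$ and $e_\pi$ indexed by the vertices and the petals. Form the root $e_u+e_v$ for each edge $uv$, and the two roots $e_u\pm e_\pi$ for each petal $\pi$ at $u$. Join two of these roots if their inner product is $1$. The graphs obtained in this way are the \emph{generalized line graphs}.

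\begin{fact}\label{fact:line}
Let $\Theta$ be a finite connected graph with adjacency matrix $A$.
\begin{enumerate}
\item \cite{CGSS76} It is a generalized line graph if and only if $2I+A$ is the Gram matrix of a set of roots of $D_n$ for some $n$.
\item \cite{CDS81,RSV81} It is a generalized line graph if all its connected induced subgraphs with at most six vertices are.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:line}
Suppose that $\Lambda$ is not derived equivalent to a path algebra of type $E_6$, $E_7$ or $E_8$. Then every finite connected induced subgraph of $\Delta$ is a generalized line graph.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:chordal} and Lemma~\ref{lem:tree}, every connected full subcategory of $C$ with at most nine objects is derived equivalent to a Dynkin path algebra. The classes $[P_x]$ are roots of the corresponding root lattice. Recall also that $A_n\subset D_{n+1}$.

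If $\Delta$ has at most eight vertices, then $G$ is trivial and $C=\Lambda$ has derived type $A$ or $D$. So Fact~\ref{fact:line}(1) applies. Otherwise, every connected induced subgraph with at most six vertices lies in a connected induced subgraph with exactly nine vertices. The latter has type $A_9$ or $D_9$. The assertion follows from both parts of Fact~\ref{fact:line}.
\end{proof}

\begin{lemma}\label{lem:pieces}
In the situation of Lemma~\ref{lem:line}, suppose that $\Delta$ has at least two vertices. Then it has a collection of finite induced subgraphs, called \emph{pieces}, with the following properties.
\begin{enumerate}
\item Every edge lies in exactly one piece, every triangle lies in a piece, and every vertex lies in one or two pieces.
\item Every piece has one of the following forms, and its special vertices lie in no other piece:
\begin{enumerate}
\item a complete graph, without special vertices;
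\item a non-empty complete graph together with two non-adjacent special vertices joined to all of it;
\item a triangle of special vertices together with, for each side, a possibly empty complete graph joined to the two ends of that side.
\end{enumerate}
\item If $\Delta$ is infinite, its automorphisms permute the pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\Theta$ be a finite connected induced subgraph of $\Delta$ with at least two vertices, arising from a graph $R$ with petals. A cycle of length at least four in $R$ would give an induced cycle in $\Theta$. So all cycles of $R$ are triangles. The roots of a triangle through $u$ have $2e_u$ in their span, and so do the two roots of a petal at $u$. Since any set of at most six vertices of $\Theta$ is definite, each vertex of $R$ belongs to at most one triangle or petal in total.

Let $Q_u$ be the set of roots involving $e_u$. As pieces of $\Theta$, take $Q_u$ for each vertex $u$ on no triangle, and $Q_u\cup Q_v\cup Q_w$ for each triangle $uvw$. Discard those with fewer than two elements. Call the roots of petals and of triangles special. Then (1) and (2) hold for $\Theta$ by the preceding paragraph, and every piece has diameter at most two. This proves the lemma when $\Delta$ is finite.

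Next we describe the pieces without reference to $R$. Consider the equivalence relation on edges generated by two rules:
\begin{itemize}
\item[(i)] Two edges of a triangle are equivalent.
\item[(ii)] Two edges $xp$ and $xp'$ are equivalent if $p$ and $p'$ have degree one.
\end{itemize}
The edges of one piece are all equivalent. For a piece of form (b) with three vertices this follows from (ii), and for all other pieces from (i). Conversely, rule (i) never leaves a piece. If $p$ has degree one, the piece containing $xp$ consists of $x$ and one or two vertices of degree one. So if rule (ii) joins two different pieces, they exhaust $\Theta$, which then has at most five vertices. Hence, when $\Theta$ has at least six vertices, the pieces are given by the equivalence classes.

If $\Delta$ is infinite, define its pieces by this equivalence relation. Then (3) is clear. Fix a vertex $x$, and let $\Theta$ be the subgraph induced on the vertices at distance at most ten from $x$. The instances of (i) and (ii) involving an edge within distance five of $x$ are the same in $\Delta$ and in $\Theta$. By the bound on diameters, $\Delta$ and $\Theta$ have the same pieces through any vertex at distance at most two from $x$. This gives (1) and (2) for $x$ and for the pieces containing it.
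\end{proof}

\begin{lemma}\label{lem:piece_patch}
The full subcategory of $C$ on a piece is isomorphic to a patch, with the special vertices as special objects.
\end{lemma}
\begin{proof}
By (T1), the arrows order each complete subgraph linearly. So a piece of form (a) has the arrows of type (A).

In form (b), let $K$ be the complete graph and let $p,p'$ be the special vertices. If $p$ and $p'$ occupy the same position relative to $K$, we obtain the arrows of type (D1). Otherwise we may assume $p\to x\to p'$ for some $x\in K$. If $y\to p$ for some $y\in K$, then $y\to p'$ by (T1), and (T3) gives $p\to p'$, which is false. Dually, there is no $y\in K$ with $p'\to y$. So we obtain the arrows of type (D2).

In form (c), name the special vertices so that $a\to b\to c$. Let $w$ be a non-special vertex adjacent to $a$ and $c$. By (T1) and (T3), either of $w\to a$ and $c\to w$ would make $w$ adjacent to $b$. Hence $a\to w\to c$. Let $u$ be a non-special vertex adjacent to $a$ and $b$. Then $a\to u\to b$ would give $u\to c$ by (T3). Hence $u\to a$ or $b\to u$. The side $bc$ is dual. So we obtain the arrows of type (D3).

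It remains to normalize the composition. By (T2), a composite of two non-zero morphisms vanishes exactly when it does in the patch. The ordinary quiver is a tree, except in type (D1) with $U,V\neq\varnothing$ and in type (D3) with $W\neq\varnothing$. In these cases it has a single cycle, formed by two parallel non-zero paths. After rescaling one generator, the two paths are equal. The non-zero paths then give the required basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that $\Lambda\neq k$ and that Lemma~\ref{lem:pieces} applies. By part (1) of that lemma, the radical of $C$ is the direct sum of the radicals of the pieces. A composite of radical morphisms from two different pieces is zero, since otherwise the two edges would lie in a triangle.

If $\Delta$ is finite, then $G$ is trivial. So in every case $G$ permutes the pieces. The stabilizer of a piece acts freely on a finite set, and hence is trivial because $G$ is torsion-free. Let $H$ be the product of the full subcategories on one piece from each orbit. It is a finite product of patches by Lemma~\ref{lem:piece_patch}.

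By the first paragraph, the covering $C\to\Lambda$ induces a multiplicative bijection $\rad H\to\rad\Lambda$. The objects of $H$ correspond to the orbits of pairs $(x,Q)$, where $Q$ is a piece containing $x$. So over each object of $\Lambda$ there are one or two objects of $H$. When there are two, both are free by Lemma~\ref{lem:pieces}(2). Thus $\Lambda$ is the patchwork algebra obtained by gluing these pairs.
\end{proof}

\subsection{Complexes over patchwork algebras}

The following theorem holds without any restriction on $d$.

\begin{theorem}\label{thm:bands}
Every patchwork algebra is derived tame. For $d\geq1$, it is $d$-finite if and only if it has no band of width at most $d$.
\end{theorem}

\subsubsection{Complexes over a patch}

Let $H$ be a patch. Since $H$ has derived Dynkin type, the category $\per H$ is directed and has finitely many indecomposable objects up to shift, each with endomorphism ring $k$.

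An \emph{end} of a complex $X$ is a pair $(x,i)$ with $x$ free and $T^i_xX\neq0$. Let $E(x,i)$ be the finite set of isomorphism classes of indecomposable complexes with end $(x,i)$. For two of its elements, write $X\leq Y$ if there is a morphism $f\colon X\to Y$ with $T^i_xf\neq0$.

\begin{proposition}\label{prop:patch}
The following hold.
\begin{enumerate}
\item An indecomposable complex has at most two ends, each with one-dimensional multiplicity space. Two non-isomorphic indecomposable complexes share at most one end.
\item The relation $\leq$ is a partial order on $E(x,i)$. In type (A) it is linear. In the other types there is exactly one incomparable pair $X',X''$, and $(x,i)$ is the only end of $X'$ and of $X''$.
\item For $x\neq y$, the passages from $(x,i)$ to $(y,j)$ are exactly the lists of indecomposable summands of the terms, with their degrees, of the indecomposable complexes with these two ends. The passage from $(x,i)$ to itself is the corresponding list for $X'\oplus X''$.
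\end{enumerate}
\end{proposition}
\begin{proof}
In type (A), the indecomposable complexes are the shifts of $P_x$ and of $P_x\to P_y$ for $x<y$. In increasing order, $E(x,i)$ consists of the complexes $P_x\to P_y$ with $y$ increasing, then $P_x$, and then the complexes $P_w\to P_x$ with $w$ increasing. All assertions follow.

Now let $H$ have derived type $D_n$. We identify $K_0(\per H)$ with the root lattice by \eqref{eq:roots}. The classes of indecomposable complexes are exactly the roots, and a root determines the complex up to even shift.

(1) For indecomposable objects $X,Y$ of a derived category of Dynkin type, $\Hom(X,Y[j])$ is non-zero for at most one $j$. By \eqref{eq:mult}, each $P_z$ occurs in at most one degree of $X$. Its multiplicity is therefore the absolute value of the coefficient of $[P_z]$ in $[X]$. For free $x$, this coefficient is the $e_x$-coordinate of $[X]$. A root has exactly two non-zero coordinates, each equal to $\pm1$. This proves the first statement. Two ends determine both the root and the shift, which proves the second.

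(2) The relation is transitive by (1) and antisymmetric by directedness. Let $Q$ be the quiver $1\to2\to\dots\to n-2$ with two further arrows from $n-2$ to $n-1$ and to $n$. Choose a derived equivalence which sends $S_x[-i]$ to the injective representation of $Q$ at some vertex $v$. By \eqref{eq:mult}, the functor $T^i_x$ becomes $X\mapsto H^0(X)_v$.

Up to sign, the $e_x$-coordinate is thus the coefficient of the $v$-th simple root. The first functional has squared norm $1$. The second has squared norm $v$ for $v\leq n-2$, and $n/4$ otherwise. Hence $v=1$, after applying triality if $n=4$.

The indecomposable representations which are non-zero at the vertex $1$ have the following dimension vectors, where exponents denote repetition:
\begin{gather*}
(1^{n-2};1,1)<(1^{n-3},2;1,1)<\dots<(1,2^{n-3};1,1)\\
<\ (1^{n-2};1,0),\ \ (1^{n-2};0,1)\ <\\
(1^{n-2};0,0)<(1^{n-3},0;0,0)<\dots<(1,0^{n-3};0,0).
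\end{gather*}
The inequalities in the first line come from inclusions, and the others from quotient maps. Let $X',X''$ be the two representations in the middle line. There is no non-zero morphism between them, so they form the only incomparable pair.

The roots $[X']$ and $[X'']$ are orthogonal and have the same $e_x$-coordinate. Up to a common sign, they are therefore $e_x+e$ and $e_x-e$ for a basis vector $e\neq e_x$. Suppose that $e=e_y$ for a free object $y$. Then the Euler form satisfies $\chi([X']-[X''],[S_y])=\pm2$. On the other hand, $[X']-[X'']$ is the difference of the classes of the simple projective representations at $n-1$ and $n$. So $\chi([X']-[X''],z)=z_{n-1}-z_n\in\{0,\pm1\}$ for every root $z$. Since $[S_y]$ is a root, this is a contradiction. Hence $X'$ and $X''$ have no second end.

(3) Give each entry of a passage the sign $(-1)^{\text{degree}}$, and form the signed sum of the vectors \eqref{eq:roots}. Let $x\neq y$. If $x$ and $y$ lie in a common chain, the only induced path between them is an edge. It gives $\pm(e_x-e_y)$, while (P2) gives $\pm(e_x+e_y)$. If they lie in different chains, there are two induced paths, of lengths two and three. They give $\pm(e_x+e_y)$ and $\pm(e_x-e_y)$, respectively.

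By the proof of (1), the summands of an indecomposable complex with such a class are the objects of the corresponding passage, each occurring once and with the same sign. These summands are connected by the non-zero components of the differential. Each such component is an arrow between objects of opposite signs. By Definition~\ref{dfn:band}, every arrow between objects of opposite signs in a passage raises the degree by one. So the degrees in the complex and in the passage agree up to a common shift.

Finally, consider $X'$ and $X''$. By (2), the vector $e$ is one of $e_0,e_*$ or one of $e_1,e_2,e_3$. Expand $e_x+e$ and $e_x-e$ in the basis \eqref{eq:roots}. Both expansions contain $x$. Each special object occurs in exactly one of them, once, and with the same sign relative to $x$ as in (P2). The preceding argument determines the degrees in $X'$ and $X''$, and $x$ has degree $i$ in both.
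\end{proof}

\subsubsection{Reduction to a bundle of semichains}

A \emph{semichain} is a finite poset obtained from a chain by replacing some elements by incomparable pairs. A \emph{bundle of semichains} consists of finitely many pairs $(E_s,F_s)$ of pairwise disjoint semichains and a partial matching on their union. Members of incomparable pairs are required to be unmatched.

A \emph{representation} consists of finite-dimensional spaces $V_e$, with $V_e=V_{e'}$ for matched elements, and linear maps
\[
\theta_s\colon\bigoplus_{e\in E_s}V_e\to\bigoplus_{f\in F_s}V_f.
\]
Isomorphisms are given by base changes which are block triangular with respect to the partial orders and have equal diagonal blocks at matched elements.

A \emph{link} is an ordered pair $(e,e')$ of elements which are matched or form an incomparable pair. It leads from the semichain of $e$ to the semichain of $e'$. A \emph{cycle} is a non-empty cyclic sequence of links in which a link leading to $E_s$ is followed by one leading from $F_s$, and a link leading to $F_s$ by one leading from $E_s$. The classification of indecomposable representations by strings and bands gives the following.

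\begin{fact}[\cite{Bon92}; see also \cite{CB89,Den00}]\label{fact:bundle}
Every bundle of semichains is of finite or tame type. If it has no cycle, it has finitely many indecomposable representations. If it has a cycle, it has infinitely many indecomposable representations in which all $\theta_s$ are invertible.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:bands}]
Let $\Lambda\subset H$ be a patchwork algebra. It consists of those elements of $H$ whose image in $H/\rad H$ has equal components at $x$ and $\bar x$ for every glued pair. Therefore $-\otimes_\Lambda H$ identifies $\proj\Lambda$ with the category of projective $H$-modules $P$ equipped with an isomorphism $(P/\rad P)(x)\to(P/\rad P)(\bar x)$ for each glued pair. Radical morphisms are automatically compatible with these isomorphisms. So a complex over $\Lambda$ is the same as a complex $X$ over $H$ together with isomorphisms
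\[
\theta^i_x\colon T^i_xX\to T^i_{\bar x}X,
\]
one for each glued pair and each degree. Chain maps over $\Lambda$ are the chain maps over $H$ which commute with all $\theta^i_x$.

Fix $d$. Let $E_d(x,i)\subset E(x,i)$ be the subposet of complexes in degrees $[-d,0]$. For each glued pair and each $i\in[-d,0]$, take the pair of semichains $(E_d(x,i),E_d(\bar x,i))$. Match the two occurrences of each complex with two glued ends. By Proposition~\ref{prop:patch}(1) and (2), this is a bundle of semichains.

Write a complex over $H$ in degrees $[-d,0]$ as $X=\bigoplus_YY\otimes V_Y$, where $Y$ runs through the indecomposable complexes. Then
\[
T^i_xX=\bigoplus_{Y\in E_d(x,i)}V_Y,
\]
so the maps $\theta^i_x$ form a representation of the bundle.

We compute the image of the algebra of chain endomorphisms of $X$ in $\prod_{x,i}\End_k(T^i_xX)$, where $x$ runs through the glued objects. Null-homotopic maps act as zero. The component from $Y$ to itself contributes $\End_k(V_Y)$, acting in the same way at all ends of $Y$. For $Y\not\cong Y'$, there is at most one common end, by Proposition~\ref{prop:patch}(1). The component from $Y$ to $Y'$ contributes the whole block $\Hom_k(V_Y,V_{Y'})$ at that end if it is glued and $Y<Y'$ there. Otherwise it contributes nothing.

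Units lift along surjections of finite-dimensional algebras. So the automorphisms of $X$ induce exactly the base changes allowed in the bundle. Apart from the finitely many indecomposable complexes over $H$ in degrees $[-d,0]$ without a glued end, we obtain a bijection between the isomorphism classes of
\begin{itemize}
\item indecomposable complexes over $\Lambda$ in degrees $[-d,0]$, and
\item indecomposable representations of the bundle in which all maps are invertible.
\end{itemize}

By Proposition~\ref{prop:patch}(3), the bundle has a cycle if and only if $\Lambda$ has a band with all degrees in $[-d,0]$. Thus Facts~\ref{fact:presentation} and~\ref{fact:bundle} give the criterion for $d$-finiteness.

Finally, prescribing the terms of a complex over $\Lambda$ leaves finitely many possibilities for $X$, and hence for the dimension vector of the representation. A one-parameter family of representations, restricted to the open set on which all maps are invertible, gives a one-parameter family of complexes. So $\Lambda$ is derived tame by Fact~\ref{fact:bundle}.
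\end{proof}

\subsection{The main theorem and its consequences}

We can now combine the two preceding subsections.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a connected algebra and $d\geq7$. Then $\Lambda$ is $d$-finite if and only if it is one of the following:
\begin{enumerate}
\item An algebra derived equivalent to a path algebra of type $E_6$, $E_7$ or $E_8$.
\item A patchwork algebra without bands of width at most $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
A $d$-finite algebra is $7$-finite, so it satisfies (1) or (2) by Theorems~\ref{thm:structure} and~\ref{thm:bands}. An algebra as in (1) has finitely many indecomposable complexes up to shift, and is therefore $d$-finite. An algebra as in (2) is $d$-finite by Theorem~\ref{thm:bands}.
\end{proof}

\begin{cor}\label{cor:tame}
Every $7$-finite algebra is derived tame.
\end{cor}
\begin{proof}
Apply Theorems~\ref{thm:structure} and~\ref{thm:bands} to each connected component.
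\end{proof}

It also follows that a single extended module category decides whether an algebra belongs to Vossieck's list. We have not optimized the constant.

\begin{cor}
If an algebra with $n$ simple modules is $12(n+1)$-finite, then it is $d$-finite for every $d$.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:structure} and~\ref{thm:bands}, it suffices to show that a patchwork algebra with a band has a band of width at most $12(n+1)$. Form a directed graph on the glued objects, of which there are at most $2n$. Draw an edge from $x$ to $\bar y$ of weight $j-i$ for each passage from $(x,i)$ to $(y,j)$, taken up to shift. Any two degrees in one passage differ by at most three.

A band gives a closed walk of weight zero, which we decompose into simple cycles. If one of them has weight zero, it gives a band of width at most $6n$. Otherwise, one strongly connected component contains simple cycles $c_+$ and $c_-$ of positive and negative weight.

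From any vertex of this component, follow a shortest path to $c_-$ and then go round $c_-$ repeatedly. The degree tends to $-\infty$ and never exceeds its initial value by more than $6n$. The opposite holds for $c_+$. Starting in degree zero, use the first rule until the degree is negative, then the second until it is positive, and so on. The degree stays in $[-6n-3,6n+3]$. So some pair of a vertex and a degree repeats, and this gives a band of width at most $12n+12$.
\end{proof}

\begin{remark}
The correspondence of \cite{Moc26} sends a $d$-finite algebra $\Lambda$ to the Auslander $d$-truncated DG-algebra $\tau^{\leq0}\mathbb{R}\mathrm{End}_\Lambda(M)$, where $M$ is an additive generator of $\dem{d}{\Lambda}$. Its inverse takes the endomorphism DG-algebra of an additive generator of the projective-injective objects. For $d\geq7$, Theorem~\ref{thm:main} therefore classifies, up to Morita equivalence, the Auslander $d$-truncated DG-algebras for which the latter DG-algebra has cohomology only in degree zero.
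\end{remark}

We end with two examples. The first shows that the list in Theorem~\ref{thm:main} is much larger than Vossieck's, and the second shows that the bound $d\geq7$ is sharp.

\begin{example}
Fix $d$ and any patchwork algebra. For each glued pair $\{x,\bar x\}$, add $d+1$ patches $y_0<z_0,\ \dots,\ y_d<z_d$ of type (A), and replace the pair by
\[
\{x,y_0\},\quad\{z_0,y_1\},\quad\dots,\quad\{z_{d-1},y_d\},\quad\{z_d,\bar x\}.
\]
A passage in a new patch leads from one of its two objects to the other. So every band of the new algebra traverses one of the inserted sequences completely, and has width at least $d+1$. By Theorem~\ref{thm:bands}, the new algebra is $d$-finite. Thus, for each $d$, connected $d$-finite algebras can have arbitrarily many patches of each type and arbitrarily many independent cycles.
\end{example}

\begin{example}\label{ex:sharp}
Let $m\geq8$, and let $\Lambda$ be the algebra with radical square zero whose arrows form the following quiver $Q$:
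\[
\begin{array}{ccccccccccc}
 & & & & \omega & & & & & & \\
 & & & & \uparrow & & & & & & \\
0&\to&1&\to&2&\to&3&\to&\cdots&\to&m.
\end{array}
\]
Give the vertex $i$ level $i$, and give $\omega$ level $3$. Any composite of two radical morphisms vanishes. So the condition that the differential squares to zero is automatic, and the radical part of a chain map is subject to no condition. Hence the indecomposable complexes up to shift correspond to the indecomposable representations of $Q$, with the degrees given by the levels.

Any seven consecutive levels span a subquiver whose components have type $A$, $D$ or $E_8$. Therefore $\Lambda$ is $d$-finite for every $d\leq6$. However, $Q$ is wild, so $\Lambda$ is not derived tame. In particular, it is neither of derived Dynkin type nor a patchwork algebra.
\end{example}

\end{document}
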